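\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{condition}[thm]{Condition}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathfrak H}
\newcommand{\VV}{\mathfrak V}
\newcommand{\D}{\mathbf D}
\newcommand{\x}{\mathbf x}
\newcommand{\kk}{\mathbf k}
\newcommand{\q}{\mathbf q}
\newcommand{\cc}{\mathbf c}
\newcommand{\w}{\mathbf w}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bphi}{\boldsymbol\phi}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{\textbf{Homogenization of Schr\"odinger-type equations\\ with periodic coefficients that are rough in time}}
\author{Claude}
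\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $i\partial_\tau\uu_\eps=b(\D)^*g(\x/\eps,\tau)b(\D)\uu_\eps$ in $L_2(\R^d;\C^n)$. Here $b(\D)$ is a homogeneous differential operator of order $p\geqslant1$. The matrix $g$ is bounded, uniformly positive, periodic in $\x$, and only measurable in $\x$ and $\tau$. Solutions are defined by vanishing viscosity. We prove that the equation homogenizes without any regularity in time, provided that $\eps$ avoids a set of density zero, and we obtain an operator error estimate in the mean over $\eps$. If $g$ is H\"older continuous in time with exponent $\alpha$, the mean error has the sharp order $\eps+\eps^{2p\alpha}$. We also find the exact condition for operator convergence along all $\eps\to0$: the modulus of continuity $\omega$ of $g$ in time must satisfy $\int_0^1\omega(s)^2s^{-2}\,ds<\infty$. For $\alpha>1/2$ the error has the sharp order $\eps+\eps^{p(2\alpha-1)}$. For $\alpha=1/2$ homogenization can fail, even for fixed Schwartz initial data.

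\medskip\noindent\textbf{Mathematics Subject Classification 2020.} Primary 35B27; Secondary 35Q41.

\smallskip\noindent\textbf{Keywords.} Homogenization, non-autonomous Schr\"odinger equation, operator error estimates, spectral averaging.
\end{abstract}

\section*{Introduction}

This work belongs to the theory of homogenization for periodic differential operators (DOs). The general background can be found in \cite{BeLP,ZhKO}.

\subsection{Operator error estimates for stationary media}

Let $A_\eps=b(\D)^*g(\x/\eps)b(\D)$ be a matrix strongly elliptic DO of order $2p$ with periodic $g$, and let $A^0=b(\D)^*g^0b(\D)$ be the effective operator. For $p=1$, Birman and Suslina \cite{BSu1} proved that the resolvents of these operators differ by $O(\eps)$ in the operator norm. Another approach to such estimates is surveyed in \cite{ZhP}. For the unitary groups one has
\begin{equation}\label{stationary}
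\bigl\|e^{-i\tau A_\eps}-e^{-i\tau A^0}\bigr\|_{H^{2p+1}(\R^d)\to L_2(\R^d)}\leqslant C(1+|\tau|)\eps .
\end{equation}
This was proved in \cite{BSu2} for $p=1$ and by Suslina \cite{Su2} for $p\geqslant2$. For $p=1$, the sharpness of \eqref{stationary} was studied in \cite{Su1,Do}; see also the survey \cite{Su3}. These works rest on the fact that the spectral subspace of $A_\eps$ near the bottom of the spectrum is invariant under the evolution.

\subsection{Time-dependent media}

We consider the Cauchy problem
\begin{equation}\label{problem}
i\partial_\tau\uu_\eps=A_\eps(\tau)\uu_\eps,\quad \uu_\eps|_{\tau=0}=\bphi,\qquad
A_\eps(\tau)=b(\D)^*g(\x/\eps,\tau)b(\D).
\end{equation}
Now there is no invariant spectral subspace. Oscillations of $g$ at time frequencies of order $\eps^{-2p}$ move the solution to higher spectral bands. Transitions of this kind, produced by a potential tuned to $\eps$, were studied in \cite{AV}.

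The usual substitute for invariance is the energy estimate, which involves $\partial_\tau g$. For this reason, the existence and stability theorems for unitary propagators in \cite{Ki,BaLP} assume differentiability in time. Similarly, the wave equation has been homogenized for coefficients that are Lipschitz \cite{CS} or of bounded variation \cite{CCMM} in time. Parabolic equations need no such assumption \cite{ZhKO2}. We know of no earlier homogenization result for \eqref{problem} in the classes where the energy estimate is unavailable.

\subsection{Main results}

We determine how much regularity in time is needed to homogenize \eqref{problem}. Let $U_\eps(\tau)$ be the propagator obtained by replacing $A_\eps$ with $(1-i\nu)A_\eps$ and letting $\nu\to+0$; see Subsection \ref{ss:prop}. It gives the finite energy solution whenever one exists. All our upper bounds are uniform in $\nu$. Let $g^0(\tau)$ be the effective matrix of $g(\cdot,\tau)$, and let $U^0(\tau)$ be the unitary propagator for $b(\D)^*g^0(\tau)b(\D)$.

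The first result is that \emph{for most $\eps$ no regularity is needed}. For any measurable $g$ we prove (Theorem \ref{th:mean})
\begin{equation}\label{intro:mean}
\begin{split}
&\Bigl(\frac1\delta\int_\delta^{2\delta}\bigl\|(U_\eps(\tau)-U^0(\tau))\bphi\bigr\|_{L_2}^2\,d\eps\Bigr)^{1/2}\\
&\qquad\leqslant C\bigl((1+\tau)\delta+(1+\tau)^{1/2}\varpi(\delta^{2p},\tau)\bigr)\|\bphi\|_{H^{2p+1}} .
\end{split}
\end{equation}
Here $\varpi(h,\tau)$ is the $L_2$-modulus of continuity in time of the solution of the cell problem. It always tends to zero as $h\to0$. Hence $U_\eps(\tau)\to U^0(\tau)$ strongly as $\eps\to0$ along a set of density one. If $g$ is H\"older continuous in time with exponent $\alpha$, the mean error is $O(\delta+\delta^{2p\alpha})$. So the order in \eqref{stationary} is preserved in the mean as soon as $\alpha\geqslant1/(2p)$.

The second result concerns \emph{all} $\eps$. If $\omega$ is a modulus of continuity of $g$ in time, then (Theorem \ref{th:all})
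\begin{equation}\label{intro:all}
\bigl\|U_\eps(\tau)-U^0(\tau)\bigr\|_{H^{2p+1}\to L_2}\leqslant C(1+\tau)
\Bigl(\eps+\Bigl(\int_0^{\eps^{2p}}\frac{\omega(s)^2}{s^2}\,ds\Bigr)^{1/2}\Bigr).
\end{equation}
For $\alpha>1/2$ the error is $O(\eps+\eps^{p(2\alpha-1)})$. For $\omega=0$ we recover \eqref{stationary}. Neither result assumes any smoothness in $\x$.

Both results are sharp for every $p\geqslant1$ and $d\geqslant2$.
\begin{itemize}
\item For each modulus $\omega$ satisfying a mild regularity condition, the integral term in \eqref{intro:all} is attained by some medium. If the integral diverges, operator convergence uniform in $\nu$ can fail (Theorem \ref{th:A}).
\item For $\alpha=1/2$ there is a medium for which $\uu_\eps$ does not converge to the homogenized solution, although $\bphi$ is a fixed Schwartz function and $\uu_\eps$ has finite energy (Theorem \ref{th:B}). Thus the exceptional set in the first result cannot be removed.
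\item The exponent $2p\alpha$ of the mean error cannot be improved (Theorem \ref{th:C}).
\end{itemize}
Our examples are systems; we make no claim of sharpness within the scalar case. In \eqref{intro:mean} the time is fixed, and we do not put a supremum over $\tau$ under the integral.

\subsection{Method}

As in \cite{BSu1,Su2}, we use the scaling transformation and the Floquet--Bloch decomposition. Perturbation theory of eigenvalues is replaced by two comparisons with parabolic equations.

To prove \eqref{intro:mean}, we make the period $\eps$ complex. For $\operatorname{Im}\eps>0$ the fiber equation becomes parabolic. For real $\eps$ the squared error is bounded by the real part of a holomorphic function, and a shift of the contour transfers the parabolic energy estimate to the real axis. This is a form of spectral averaging, close in spirit to Kato's positive commutator estimate \cite{Ka}. Boundary values in a complex mass were used by Nelson \cite{N} to define Schr\"odinger evolutions. Denisov \cite{De} used analyticity in a coupling constant to study equations with rough time-dependent potentials. In our problem the principal part is rough, and the parameter is the period itself.

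To prove \eqref{intro:all}, we insert the corrector of the \emph{parabolic} problem into the Schr\"odinger equation. The discrepancy is essentially the time derivative of this corrector. Its estimate is a maximal regularity statement; the role of the exponent $1/2$ in such statements is known from \cite{OS,DZ}. We give a short proof of the version that we need.

\subsection{Plan of the paper}

There are five sections. Section \ref{s1} contains two abstract estimates. In Section \ref{s2} we define the operators, the propagators, and their fibers. In Section \ref{s3} the abstract estimates are applied to the fibers. The homogenization results are deduced in Section \ref{s4}, and their sharpness is proved in Section \ref{s5}.

\subsection{Notation}

Inner products are linear in the first argument. The norm and the inner product of a Hilbert space are written $\|\cdot\|$ and $(\cdot,\cdot)$, with an index when needed. We write $\langle\cdot,\cdot\rangle$ for the inner product in $\C^n$ and for the value of an antilinear functional. Next, $\D=(D_1,\dots,D_d)=-i\nabla$, and $\widehat\bphi$ is the unitary Fourier transform of $\bphi$. A prime denotes the derivative in time. The letters $C,c$ denote positive constants that may change from line to line.

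\section{Abstract operator-theoretic scheme}\label{s1}

\subsection{Parabolic problems}

Let $\VV$ and $\HH$ be separable complex Hilbert spaces, with $\VV$ dense in $\HH$ and $\|u\|:=\|u\|_\HH\leqslant\|u\|_\VV$. We embed $\HH$ in the antidual space $\VV^*$ and put
$$
\mathcal W=L_2((0,\tau);\VV)\cap H^1((0,\tau);\VV^*).
$$
Functions $u\in\mathcal W$ are continuous with values in $\HH$, and $(\|u\|^2)'=2\Re\langle u',u\rangle$.

We use the following theorem of Lions \cite[Chapter XVIII]{DaL}. Let $B(\sigma):\VV\to\VV^*$ be a bounded, weakly measurable family such that $\Re\langle B(\sigma)u,u\rangle\geqslant c\|u\|_\VV^2-C\|u\|^2$. Then $u\mapsto(u'+Bu,u(0))$ is an isomorphism of $\mathcal W$ onto $L_2((0,\tau);\VV^*)\times\HH$.

If, in addition, $\Re\langle Bu,u\rangle\geqslant0$ and $u'+Bu=F\in L_2((0,\tau);\HH)$, then
\begin{equation}\label{duhamel}
\|u(\tau)\|\leqslant\|u(0)\|+\int_0^\tau\|F(\sigma)\|\,d\sigma .
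\end{equation}

\subsection{An estimate in the mean over a parameter}

Let $\HH_*$ be another separable Hilbert space. Let $g(\sigma)$ be a weakly measurable family of selfadjoint operators in $\HH_*$ with $\mu^{-1}\leqslant g(\sigma)\leqslant\mu$. Put
$$
\mathcal O=\{z=s+it:\ 1/2\leqslant s\leqslant5/2,\ |t|\leqslant1\}.
$$
Let $X(z):\VV\to\HH_*$ be a family of bounded operators, holomorphic in a neighborhood of $\mathcal O$. Define $A(z,\sigma):\VV\to\VV^*$ by
$$
\langle A(z,\sigma)u,v\rangle=\bigl(g(\sigma)X(z)u,X(\bar z)v\bigr).
$$
This family is holomorphic in $z$. For real $z$ it is symmetric and nonnegative.

\begin{condition}\label{cond}
There are numbers $K\geqslant1$, $p\geqslant1$, $\rho\geqslant0$ and a seminorm $[\,\cdot\,]$ on $\VV$ with the following properties. The norm $[u]+\|u\|$ is equivalent to $\|u\|_\VV$, and for $z\in\mathcal O$, $s\in[1/2,5/2]$ we have
\begin{gather}
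\|\partial_z^jX(z)u\|\leqslant K[u],\quad j=0,1,2;\qquad [u]\leqslant K\|X(s)u\|;\label{c1}\\
\|s\,\partial_sX(s)u+pX(s)u\|\leqslant(2\mu^2)^{-1}\|X(s)u\|+\rho\|u\|.\label{c2}
\end{gather}
\end{condition}

From now on $\kappa=\nu+i$, where $0<\nu\leqslant1$ unless stated otherwise. For a right-hand side in $\VV^*$, the usual energy estimate for $r'+\kappa Ar=F$ degenerates as $\nu\to0$. After integration in $s$ it does not.

\begin{thm}\label{th:avg}
Suppose that Condition {\rm\ref{cond}} holds. Let $z\mapsto F(z,\cdot)\in L_2((0,\tau);\VV^*)$ be holomorphic in a neighborhood of $\mathcal O$, and let
$$
|\langle F(z,\sigma),v\rangle|\leqslant M(\sigma)[v],\qquad z\in\mathcal O,\quad v\in\VV .
$$
Let $r(s,\cdot)\in\mathcal W$ solve $r'+\kappa A(s,\sigma)r=F(s,\sigma)$, $r|_{\sigma=0}=0$. Then
\begin{equation}\label{avg}
\int_1^2\|r(s,\tau)\|^2\,ds\leqslant C(1+\tau\rho^2)\int_0^\tau M(\sigma)^2\,d\sigma .
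\end{equation}
The constant $C$ depends only on $K$ and $\mu$.
\end{thm}

\begin{proof}
Fix $u$ and $\sigma$, and put $f(z)=\langle A(z,\sigma)u,u\rangle$. For real $s$ we have $\partial_sf=2\Re(g\,\partial_sXu,Xu)$. By \eqref{c2},
$$
-\frac s2\,\partial_sf(s)\geqslant\frac1{2\mu}\|X(s)u\|^2-\mu\rho\|u\|\,\|X(s)u\|
\geqslant\frac1{4\mu}\|X(s)u\|^2-\mu^3\rho^2\|u\|^2 .
$$
By \eqref{c1}, $|\partial_z^2f|\leqslant4\mu K^2[u]^2$ in $\mathcal O$. Taylor's formula gives
$$
\Re\bigl(\kappa f(s+it)\bigr)=\nu f(s)-t\,\partial_sf(s)+O(t^2[u]^2).
$$
Hence there is $t_0=t_0(K,\mu)\in(0,1]$ such that
\begin{equation}\label{garding}
\Re\bigl(\kappa\langle A(s+it,\sigma)u,u\rangle\bigr)\geqslant c(\nu+t)[u]^2-Ct\rho^2\|u\|^2,\qquad0\leqslant t\leqslant t_0 .
\end{equation}

Put $t_1=t_0/(1+\tau\rho^2)$. Let $\Delta$ be the closed triangle with vertices $1/2$, $5/2$, and $3/2+it_1$. Since $\nu>0$, Lions' theorem applies to $\kappa A(z,\sigma)$ for all $z\in\Delta$. The corresponding isomorphism depends holomorphically on $z$. Therefore the solution $r(z,\cdot)\in\mathcal W$ is defined and holomorphic in a neighborhood of $\Delta$.

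For $z=s+it\in\Delta$ with $t>0$, inequality \eqref{garding} yields
$$
(\|r\|^2)'+ct[r]^2\leqslant Ct\rho^2\|r\|^2+Ct^{-1}M^2 .
$$
Since $t\rho^2\tau\leqslant1$, the Gronwall lemma gives $\int_0^\tau[r]^2\,d\sigma\leqslant Ct^{-2}\|M\|_{L_2}^2$. Consider the function
$$
\Phi(z)=\int_0^\tau\overline{\langle F(\bar z,\sigma),r(z,\sigma)\rangle}\,d\sigma .
$$
It is holomorphic near $\Delta$, and $|\Phi(z)|\leqslant Ct^{-1}\|M\|_{L_2}^2$ in $\Delta$. On the base of $\Delta$ the energy identity reads
$$
\|r(s,\tau)\|^2+2\nu\int_0^\tau\langle Ar,r\rangle\,d\sigma=2\Re\Phi(s).
$$
Let $\chi(z)=(z-1/2)(5/2-z)$. Then $\chi\geqslant0$ on the base and $\chi\geqslant3/4$ on $[1,2]$. So
$$
\frac34\int_1^2\|r(s,\tau)\|^2\,ds\leqslant2\Re\int_{1/2}^{5/2}\chi(s)\Phi(s)\,ds .
$$
By Cauchy's theorem, the last integral can be taken over the other two sides of $\Delta$. There $|\chi(z)|\leqslant Ct/t_1$, whence $|\chi\Phi|\leqslant Ct_1^{-1}\|M\|_{L_2}^2$. This proves \eqref{avg}.
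\end{proof}

\subsection{The time derivative of a periodic solution}

For a nondecreasing function $\omega\geqslant0$ we denote
\begin{equation}\label{dini}
\mathcal D(h)=\Bigl(\int_0^h\omega(s)^2s^{-2}\,ds\Bigr)^{1/2}.
\end{equation}

\begin{proposition}\label{prop:per}
Let $B(\sigma):\VV\to\VV^*$ and $f(\sigma)\in\VV^*$ be $L$-periodic in $\sigma$. Suppose that $\|B\|\leqslant K$, $\|f\|_{\VV^*}\leqslant K$, $\Re\langle Bu,u\rangle\geqslant K^{-1}\|u\|_\VV^2$, and
$$
\|B(\sigma+s)-B(\sigma)\|+\|f(\sigma+s)-f(\sigma)\|_{\VV^*}\leqslant K\omega(s),\qquad s>0 .
$$
Let $h>0$ and $\mathcal D(h)<\infty$. Then the equation $hw'+Bw=f$ has a unique $L$-periodic solution, and
\begin{equation}\label{maxreg}
\sup_\sigma\|w(\sigma)\|\leqslant C,\qquad\frac1L\int_0^L\|w'(\sigma)\|^2\,d\sigma\leqslant Ch^{-1}\mathcal D(h)^2 .
\end{equation}
The constant $C$ depends only on $K$.
\end{proposition}

\begin{proof}
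The map $w(0)\mapsto w(L)$ is a strict contraction of $\HH$. This gives existence and uniqueness. We have
$$
h(\|w\|^2)'+K^{-1}\|w\|_\VV^2\leqslant K\|f\|_{\VV^*}^2,
$$
which implies the first estimate in \eqref{maxreg}. Integrating over a period and using the equation, we also obtain
\begin{equation}\label{perenergy}
\int_0^L\bigl(\|w\|_\VV^2+h^2\|w'\|_{\VV^*}^2\bigr)\,d\sigma\leqslant C\int_0^L\|f\|_{\VV^*}^2\,d\sigma .
\end{equation}
This holds for a periodic solution with any square integrable right-hand side.

Let $\Delta_sw=w(\cdot+s)-w$. This function solves the same equation with right-hand side $\Delta_sf-(\Delta_sB)w(\cdot+s)$. By \eqref{perenergy}, the mean square of this right-hand side in $\VV^*$ is at most $C\omega(s)^2$. Write $w=\sum_\lambda w_\lambda e^{i\lambda\sigma}$ and apply \eqref{perenergy} to $\Delta_sw$:
$$
\sum_\lambda|e^{i\lambda s}-1|^2\bigl(\|w_\lambda\|_\VV^2+h^2\lambda^2\|w_\lambda\|_{\VV^*}^2\bigr)\leqslant C\omega(s)^2 .
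$$
Since $\|w_\lambda\|^2\leqslant\|w_\lambda\|_\VV\|w_\lambda\|_{\VV^*}$, it follows that
$$
\sum_\lambda|e^{i\lambda s}-1|^2(1+h|\lambda|)\|w_\lambda\|^2\leqslant C\omega(s)^2 .
$$
We multiply by $s^{-2}$ and integrate over $(0,h)$. For $s\leqslant h/(1+h|\lambda|)$ we have $|e^{i\lambda s}-1|^2s^{-2}\geqslant c\lambda^2$. Hence $h\sum_\lambda\lambda^2\|w_\lambda\|^2\leqslant C\mathcal D(h)^2$.
\end{proof}

\section{Time-dependent periodic operators in $L_2(\R^d;\C^n)$}\label{s2}

\subsection{The class of operators}

Let $\Gamma\subset\R^d$ be a lattice with cell $\Omega$. Let $2r_0$ be the length of the shortest nonzero vector of the dual lattice. Let $b(\bxi)=\sum_{|\beta|=p}b_\beta\bxi^\beta$, $p\geqslant1$, where the $b_\beta$ are constant $(m\times n)$-matrices. Let $g(\x,\tau)$, $\tau\geqslant0$, be a Borel measurable Hermitian $(m\times m)$-matrix-valued function, $\Gamma$-periodic in $\x$. We assume that
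\begin{equation}\label{ell}
\mu^{-1}|\bxi|^{2p}\leqslant b(\bxi)^*b(\bxi)\leqslant\mu|\bxi|^{2p},\quad\bxi\in\R^d;\qquad\mu^{-1}\leqslant g(\x,\tau)\leqslant\mu .
\end{equation}
The operator $A_\eps(\tau)$ in \eqref{problem} is defined by its quadratic form on $H^p(\R^d;\C^n)$. \emph{In Sections {\rm\ref{s2}--\ref{s4}} all constants depend only on $d,p,m,n,\mu$, and $\Gamma$.}

We equip $\Omega$ with the normalized Lebesgue measure and put $\HH=L_2(\Omega;\C^n)$, $\HH_*=L_2(\Omega;\C^m)$. Let $\VV$ be the space of periodic $\C^n$-valued functions of class $H^p$. Let $\HH_\perp$ and $\VV_\perp$ be the subspaces of functions with zero mean. For $\w\in\VV_\perp$ the function $b(\D+\kk)\w$ has zero mean. The Fourier series and \eqref{ell} give
\begin{align}
c\|\w\|_\VV\leqslant\|b(\D+\kk)\w\|&\leqslant C\|\w\|_\VV,&&\kk\in\R^d,\ |\kk|\leqslant r_0;\label{coer}\\
\|(b(\D+\kk)-b(\D))\w\|&\leqslant C|\kk|\,\|\w\|_\VV,&&\kk\in\C^d,\ |\kk|\leqslant r_0 .\label{lip}
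\end{align}

\subsection{The effective matrix. Moduli of continuity}

Define $\Lambda(\tau):\C^m\to\VV_\perp$ by the cell problem
\begin{equation}\label{cell}
\bigl(g(\cdot,\tau)(\q+b(\D)\Lambda(\tau)\q),\,b(\D)\w\bigr)=0,\qquad\q\in\C^m,\quad\w\in\VV_\perp .
\end{equation}
The function $\Lambda$ is measurable and $\|\Lambda(\tau)\|_\VV\leqslant C$. Here and below, the index of the norm of such a map indicates its target space. Put $\widetilde g=g(\mathbf 1+b(\D)\Lambda)$. The \emph{effective matrix} $g^0(\tau)$ is the mean of $\widetilde g(\cdot,\tau)$ over $\Omega$. It is Hermitian, and $\mu^{-1}\leqslant g^0(\tau)\leqslant\mu$.

We put
\begin{equation}\label{varpi}
\varpi(h,\tau)=\sup_{0<s\leqslant h}\Bigl(\int_0^\tau\|\Lambda(\sigma+s)-\Lambda(\sigma)\|_\VV^2\,d\sigma\Bigr)^{1/2}.
\end{equation}
Translations are continuous in $L_2$. Therefore $\varpi(h,\tau)\to0$ as $h\to0$, for every $g$.

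We say that a nondecreasing function $\omega$ is a \emph{modulus} of $g$ if
$$
\|g(\cdot,\sigma+s)-g(\cdot,\sigma)\|_{L_\infty}\leqslant\omega(s),\qquad\sigma\geqslant0,\quad s>0 .
$$
In this case, subtracting two identities \eqref{cell}, we obtain
\begin{equation}\label{varpiomega}
\varpi(h,\tau)\leqslant C\tau^{1/2}\omega(h).
\end{equation}

\subsection{The propagators}\label{ss:prop}

For $\nu>0$, Lions' theorem shows that the problem
$$
\uu'+\kappa A_\eps(\tau)\uu=0,\qquad\uu(0)=\bphi\in L_2(\R^d;\C^n),
$$
has a unique solution $\uu(\tau)=U_{\eps,\nu}(\tau)\bphi$. The operators $U_{\eps,\nu}(\tau)$ are contractions. By $U_\eps(\tau)=U_{\eps,0}(\tau)$ we denote \emph{any weak limit point} of $U_{\eps,\nu}(\tau)$ as $\nu\to0$.

\begin{proposition}\label{prop:lim}
$1^\circ$. For each $\tau$, the strong limit of $U_{\eps,\nu}(\tau)$ as $\nu\to0$ exists for almost every $\eps>0$.

\noindent $2^\circ$. If \eqref{problem} has a solution $\uu_\eps\in L_2((0,\tau);H^p(\R^d))$, then $U_{\eps,\nu}(\tau)\bphi\to\uu_\eps(\tau)$ in $L_2$ as $\nu\to0$.
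\end{proposition}

\begin{proof}
Let $V(\zeta)$ be the propagator over $[0,\tau]$ of the equation $\uu'+\zeta A_1(\sigma)\uu=0$. It is a holomorphic contraction-valued function for $\Re\zeta>0$. By Fatou's theorem \cite[Section V.2]{SzF}, it has strong nontangential limits at almost every point of the imaginary axis. The unitary scaling $\uu(\x)\mapsto\eps^{d/2}\uu(\eps\x)$ transforms $U_{\eps,\nu}(\tau)$ into $V(\kappa\eps^{-2p})$. This proves $1^\circ$.

In $2^\circ$, the difference $\mathbf r=U_{\eps,\nu}\bphi-\uu_\eps$ satisfies $\mathbf r'+\kappa A_\eps\mathbf r=-\nu A_\eps\uu_\eps$ and $\mathbf r(0)=0$. Hence $(\|\mathbf r\|^2)'\leqslant\frac\nu2\langle A_\eps\uu_\eps,\uu_\eps\rangle$.
\end{proof}

In particular, $U_\eps(\tau)=e^{-i\tau A_\eps}$ for a stationary medium.

The effective propagator $U^0_\nu(\tau)$, $0\leqslant\nu\leqslant1$, is the Fourier multiplier whose symbol maps $\cc_0\in\C^n$ to $\cc(\tau)$, where
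\begin{equation}\label{ode}
\cc'+\kappa\,b(\bxi)^*g^0(\tau)b(\bxi)\cc=0,\qquad\cc(0)=\cc_0 .
\end{equation}
It is a contraction. As $\nu\to0$, it converges strongly to the unitary operator $U^0(\tau):=U_0^0(\tau)$.

\subsection{Direct integral expansion}

For $\bxi\in\R^d$ define $\mathcal A(\bxi,\eps,\tau):\VV\to\VV^*$ by
$$
\langle\mathcal A(\bxi,\eps,\tau)\uu,\vv\rangle=\eps^{-2p}\bigl(g(\cdot,\tau)b(\D+\eps\bxi)\uu,\,b(\D+\eps\bxi)\vv\bigr).
$$
Let $\uu\in\mathcal W$ solve $\uu'+\kappa\mathcal A\uu=0$ with constant initial value $\cc_0$, and let $\cc$ solve \eqref{ode}. We define $J_\nu(\bxi,\eps,\tau):\C^n\to\HH$ by
$$
J_\nu(\bxi,\eps,\tau)\cc_0=\uu(\tau)-\cc(\tau).
$$

The scaling and the Gelfand transformation (see \cite[Section 2]{Su2}) do not depend on time. They decompose the form of $A_\eps(\tau)$ into the direct integral of the forms of $\mathcal A(\bxi,\eps,\tau)$, where $\eps\bxi$ runs over the Brillouin zone. By uniqueness, they also decompose the propagator. If $\widehat\bphi$ is supported in the ball $\eps|\bxi|<r_0$, the fiber of $\bphi$ is the constant $\widehat\bphi(\bxi)$. For such $\bphi$ we therefore have
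\begin{equation}\label{direct}
\bigl\|(U_{\eps,\nu}(\tau)-U^0_\nu(\tau))\bphi\bigr\|_{L_2(\R^d)}^2=\int_{\R^d}\bigl\|J_\nu(\bxi,\eps,\tau)\widehat\bphi(\bxi)\bigr\|^2\,d\bxi .
\end{equation}

\section{Application of the abstract results to the fibers}\label{s3}

In this section $|\cc_0|=1$, the function $\cc$ solves \eqref{ode}, and $\q(\sigma)=b(\bxi)\cc(\sigma)$. Then
\begin{equation}\label{qbound}
|\q|\leqslant C|\bxi|^p,\qquad|\q'|\leqslant C|\bxi|^{3p}.
\end{equation}

\subsection{Verification of Condition \ref{cond}}

Let $\delta>0$ and $\delta|\bxi|\leqslant k_0$, where $k_0\leqslant r_0/3$ will be fixed in a moment. For $z$ near $\mathcal O$ we put $\eps=\delta z$ and $\kk=\eps\bxi$. For $\uu=\cc_1+\w$ with $\cc_1\in\C^n$ and $\w\in\VV_\perp$, let
$$
X(z)\uu=b(\bxi)\cc_1+\eps^{-p}b(\D+\kk)\w,\qquad[\uu]^2=|b(\bxi)\cc_1|^2+\delta^{-2p}\|\w\|_\VV^2 .
$$
Let $g(\sigma)$ be multiplication by $g(\cdot,\sigma)$. Then $A(s,\sigma)=\mathcal A(\bxi,\delta s,\sigma)$ for real $s$.

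The two terms of $X(z)\uu$ are orthogonal. So \eqref{c1} follows from \eqref{coer} and the fact that $b$ is a polynomial of degree $p$. For real $z=s$,
$$
s\,\partial_sX(s)\uu+pX(s)\uu=p\,b(\bxi)\cc_1+\eps^{-p}(\kk\cdot\nabla b)(\D+\kk)\w .
$$
The norm of this function is at most $C|\bxi|^p\|\uu\|+Ck_0\|X(s)\uu\|$. We fix $k_0$ so small that \eqref{c2} holds with $\rho=C|\bxi|^p$.

\subsection{The estimate in the mean}

Denote
\begin{equation}\label{E1}
\mathcal E_1(\delta,\tau)=(1+\tau)\delta+(1+\tau)^{1/2}\varpi(\delta^{2p},\tau).
\end{equation}

\begin{thm}\label{th:fibmean}
For $\delta|\bxi|\leqslant k_0$, $\tau>0$, and $0<\nu\leqslant1$ we have
$$
\Bigl(\frac1\delta\int_\delta^{2\delta}\|J_\nu(\bxi,\eps,\tau)\cc_0\|^2\,d\eps\Bigr)^{1/2}\leqslant C(1+|\bxi|)^{2p+1}\mathcal E_1(\delta,\tau).
$$
\end{thm}

\begin{proof}
Put $h=\delta^{2p}$ and $\Lambda_h(\sigma)=h^{-1}\int_0^h\Lambda(\sigma+s)\,ds$. By \eqref{varpi}, the function
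$$
\ell(\sigma)=h\|\Lambda_h'(\sigma)\|_\VV+\|\Lambda_h(\sigma)-\Lambda(\sigma)\|_\VV
$$
satisfies $\|\ell\|_{L_2(0,\tau)}\leqslant2\varpi(h,\tau)$. For complex $\eps=\delta z$ we put
$$
\vv=\cc+\eps^p\Lambda_h\q,\qquad F(z,\sigma)=\vv'+\kappa A(z,\sigma)\vv .
$$
The functions $\cc$, $\q$, and $\Lambda_h$ do not depend on $z$, so $F$ is holomorphic in $z$. We have $gX(z)\vv=\widetilde g\q+g\mathbf y$, where
$$
\mathbf y=b(\D)(\Lambda_h-\Lambda)\q+(b(\D+\kk)-b(\D))\Lambda_h\q .
$$

Take a test function $\boldsymbol\eta=\cc_1+\w$. By \eqref{cell},
$$
\bigl(\widetilde g\q,X(\bar z)\boldsymbol\eta\bigr)=\langle g^0\q,b(\bxi)\cc_1\rangle+\eps^{-p}\bigl(\widetilde g\q,(b(\D+\bar\kk)-b(\D))\w\bigr).
$$
By \eqref{ode}, the first term multiplied by $\kappa$ cancels $(\cc',\boldsymbol\eta)$. Thus
\begin{align*}
\langle F,\boldsymbol\eta\rangle={}&\eps^p(\Lambda_h'\q+\Lambda_h\q',\w)+\kappa\bigl(g\mathbf y,X(\bar z)\boldsymbol\eta\bigr)\\
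&+\kappa\eps^{-p}\bigl(\widetilde g\q,(b(\D+\bar\kk)-b(\D))\w\bigr).
\end{align*}
We use \eqref{lip}, \eqref{qbound}, and the inequalities $\|\w\|_\VV\leqslant\delta^p[\boldsymbol\eta]$ and $(\delta|\bxi|)^{2p}\leqslant C\delta|\bxi|$. They give $|\langle F,\boldsymbol\eta\rangle|\leqslant M[\boldsymbol\eta]$ for $z\in\mathcal O$, where
$$
M(\sigma)=C|\bxi|^p\bigl(\ell(\sigma)+\delta|\bxi|\bigr).
$$

Now let $z=s$ be real, and let $r$ be as in Theorem \ref{th:avg}. The function $\vv-r-\uu$ solves the homogeneous equation with initial value $\vv(0)-\cc_0$. At all times $\|\vv-\cc\|\leqslant C\delta|\bxi|$. By \eqref{duhamel},
$$
\|\uu(\tau)-\cc(\tau)\|\leqslant\|r(s,\tau)\|+C\delta|\bxi| .
$$
By Theorem \ref{th:avg}, the norm of $\|r(\cdot,\tau)\|$ in $L_2(1,2)$ does not exceed
$$
C(1+\tau|\bxi|^{2p})^{1/2}|\bxi|^p\bigl(\varpi(h,\tau)+\tau^{1/2}\delta|\bxi|\bigr).
$$
This implies the required estimate.
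\end{proof}

\subsection{The estimate for a fixed $\eps$}

Suppose that $g$ has a modulus $\omega$ such that
\begin{equation}\label{squaredini}
\int_0^1\omega(s)^2s^{-2}\,ds<\infty .
\end{equation}
With $\mathcal D$ given by \eqref{dini}, denote
\begin{equation}\label{E2}
\mathcal E_2(\eps,\tau)=(1+\tau)\bigl(\eps+\mathcal D(\eps^{2p})\bigr).
\end{equation}

\begin{thm}\label{th:fiball}
Under condition \eqref{squaredini}, for $\eps|\bxi|\leqslant k_0$, $\tau>0$, and $0<\nu\leqslant1$ we have
$$
\|J_\nu(\bxi,\eps,\tau)\cc_0\|\leqslant C(1+|\bxi|)^{2p+1}\mathcal E_2(\eps,\tau).
$$
\end{thm}

\begin{proof}
We keep $g$ on $[0,\tau+1]$ and extend it to an even function of time with period $L=2(\tau+1)$. This changes neither $J_\nu$ nor the modulus $\omega$. Put $h=\eps^{2p}$ and $\kk=\eps\bxi$. Let $\Xi(\sigma):\C^m\to\VV_\perp$ be the $L$-periodic solution of the parabolic cell problem
\begin{equation}\label{parcell}
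h\langle\Xi'\q_1,\w\rangle+\bigl(g(\q_1+b(\D+\kk)\Xi\q_1),\,b(\D+\kk)\w\bigr)=0
\end{equation}
for all $\q_1\in\C^m$ and $\w\in\VV_\perp$. By \eqref{coer}, Proposition \ref{prop:per} applies to the columns of $\Xi$ in the spaces $\VV_\perp\subset\HH_\perp$. Hence
\begin{equation}\label{Xi}
\sup_\sigma\|\Xi\|_\HH\leqslant C,\qquad\int_0^\tau\|\Xi'\|_\HH\,d\sigma\leqslant C(1+\tau)\eps^{-p}\mathcal D(h).
\end{equation}

Subtract \eqref{cell} from \eqref{parcell} and take $\w=(\Xi-\Lambda)\q_1$. By \eqref{coer} and \eqref{lip}, we obtain $\|\Xi-\Lambda\|_\VV\leqslant C(h\|\Xi'\|_\HH+|\kk|)$ for almost all $\sigma$. Let $g^\sharp(\sigma)$ be the mean of $g(\mathbf 1+b(\D+\kk)\Xi)$ over $\Omega$. Then
\begin{equation}\label{gsharp}
|g^\sharp-g^0|\leqslant C\bigl(h\|\Xi'\|_\HH+|\kk|\bigr).
\end{equation}

Put $\vv=\cc+\eps^p\Xi\q\in\mathcal W$. By \eqref{parcell}, $\mathcal A\vv=b(\bxi)^*g^\sharp\q-\eps^p\Xi'\q$. Together with \eqref{ode}, this gives
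$$
F:=\vv'+\kappa\mathcal A\vv=(1-\kappa)\eps^p\Xi'\q+\eps^p\Xi\q'+\kappa\,b(\bxi)^*(g^\sharp-g^0)\q .
$$
All three terms belong to $\HH$. By \eqref{qbound}, \eqref{Xi}, \eqref{gsharp}, and the inequality $|\kk|\leqslant k_0$,
$$
\|F\|\leqslant C\bigl(\eps^p|\bxi|^p\|\Xi'\|_\HH+\eps|\bxi|^{2p+1}\bigr),\qquad\|\vv-\cc\|\leqslant C\eps|\bxi| .
$$
It remains to apply \eqref{duhamel} to $\vv-\uu$ and to use \eqref{Xi}.
\end{proof}

\section{Homogenization of the Schr\"odinger-type equation}\label{s4}

\subsection{Measurable dependence on time}

\begin{thm}\label{th:mean}
Let $g$ be any measurable coefficient satisfying \eqref{ell}, and let $\mathcal E_1$ be given by \eqref{E1}. For $\delta>0$, $\tau>0$, $0\leqslant\nu\leqslant1$, and $\bphi\in H^{2p+1}(\R^d;\C^n)$ we have
$$
\Bigl(\frac1\delta\int_\delta^{2\delta}\bigl\|(U_{\eps,\nu}(\tau)-U^0_\nu(\tau))\bphi\bigr\|_{L_2(\R^d)}^2\,d\eps\Bigr)^{1/2}
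\leqslant C\,\mathcal E_1(\delta,\tau)\|\bphi\|_{H^{2p+1}(\R^d)} .
$$
The constant $C$ depends only on $d,p,m,n,\mu$, and $\Gamma$.
\end{thm}

\begin{proof}
Let $\nu>0$. The part of $\bphi$ with frequencies $|\bxi|>k_0/\delta$ has norm at most $C\delta\|\bphi\|_{H^1}$, and both propagators are contractions. For the remaining part we integrate \eqref{direct} over $\eps\in[\delta,2\delta]$ and apply Theorem \ref{th:fibmean}. The case $\nu=0$ follows from Proposition \ref{prop:lim} and dominated convergence.
\end{proof}

\begin{corollary}\label{cor:density}
For each $\tau>0$ there is a set $\mathcal G\subset(0,1)$ such that $\delta^{-1}\operatorname{meas}(\mathcal G\cap(0,\delta))\to1$ as $\delta\to0$, and
$$
\lim_{\mathcal G\ni\eps\to0}\bigl\|(U_\eps(\tau)-U^0(\tau))\bphi\bigr\|_{L_2(\R^d)}=0\quad\text{for all }\bphi\in L_2(\R^d;\C^n).
$$
\end{corollary}

\begin{proof}
Let $\{\bphi_j\}\subset H^{2p+1}$ be an orthonormal basis of $L_2$. Put
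$$
e(\eps)=\sum_j2^{-j}\bigl\|(U_\eps(\tau)-U^0(\tau))\bphi_j\bigr\|^2 .
$$
Let $e_l$ be the mean of $e$ over $[2^{-l-1},2^{-l})$. By Theorem \ref{th:mean}, $e_l\to0$. We include in $\mathcal G$ the points of this interval at which $e\leqslant e_l^{1/2}$. By Chebyshev's inequality, the remaining points have relative measure at most $e_l^{1/2}$. Along $\mathcal G$ we have convergence on each $\bphi_j$, and the operators are uniformly bounded.
\end{proof}

\subsection{Estimates for all $\eps$}

\begin{thm}\label{th:all}
Suppose that $g$ has a modulus $\omega$ satisfying \eqref{squaredini}, and let $\mathcal E_2$ be given by \eqref{E2}. For $\eps>0$, $\tau>0$, and $0\leqslant\nu\leqslant1$ we have
$$
\bigl\|U_{\eps,\nu}(\tau)-U^0_\nu(\tau)\bigr\|_{H^{2p+1}(\R^d)\to L_2(\R^d)}\leqslant C\,\mathcal E_2(\eps,\tau).
$$
The constant $C$ depends only on $d,p,m,n,\mu$, and $\Gamma$.
\end{thm}

\begin{proof}
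For $\nu>0$ we separate the frequencies $|\bxi|>k_0/\eps$ as above and use \eqref{direct} and Theorem \ref{th:fiball}. The bound passes to every weak limit point as $\nu\to0$.
\end{proof}

By interpolation, for $0\leqslant s\leqslant2p+1$ both theorems hold with $H^s$ in place of $H^{2p+1}$ and with $\mathcal E_j^{s/(2p+1)}$ in place of $\mathcal E_j$. For H\"older classes, \eqref{varpiomega} and \eqref{dini} give the following orders.

\begin{corollary}\label{cor:holder}
Suppose that $g$ has the modulus $\omega(s)=Ls^\alpha$, $0<\alpha\leqslant1$. Then Theorem {\rm\ref{th:mean}} holds with
$$
\mathcal E_1(\delta,\tau)\leqslant C(1+\tau)\bigl(\delta+L\delta^{2p\alpha}\bigr).
$$
If $\alpha>1/2$, then Theorem {\rm\ref{th:all}} holds with
$$
\mathcal E_2(\eps,\tau)=(1+\tau)\bigl(\eps+L(2\alpha-1)^{-1/2}\eps^{p(2\alpha-1)}\bigr).
$$
\end{corollary}

\subsection{The Cauchy problem with a right-hand side}

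Let $\uu_{\eps,\nu}$ be the solution of
$$
i\partial_\tau\uu=(1-i\nu)A_\eps(\tau)\uu+\mathbf F,\qquad\uu(0)=\bphi,
$$
given by the Duhamel formula. Let $\uu^0_\nu$ solve the same problem with $g^0(\tau)$ in place of $g(\x/\eps,\tau)$.

\begin{thm}
Let $0<\nu\leqslant1$ and $\mathcal Q:=\|\bphi\|_{H^{2p+1}}+\|\mathbf F\|_{L_1((0,\tau);H^{2p+1})}<\infty$. Then
$$
\Bigl(\frac1\delta\int_\delta^{2\delta}\|\uu_{\eps,\nu}(\tau)-\uu^0_\nu(\tau)\|_{L_2}^2\,d\eps\Bigr)^{1/2}\leqslant C\,\mathcal E_1(\delta,\tau)\,\mathcal Q .
$$
Under condition \eqref{squaredini}, also $\|\uu_{\eps,\nu}(\tau)-\uu^0_\nu(\tau)\|_{L_2}\leqslant C\,\mathcal E_2(\eps,\tau)\,\mathcal Q$ for every $\eps>0$.
\end{thm}

\begin{proof}
The propagator from time $\sigma$ to time $\tau$ corresponds to the coefficient $g(\cdot,\sigma+\cdot)$ on $[0,\tau-\sigma]$. Its moduli do not exceed those of $g$ on $[0,\tau]$. So the estimates follow from Theorems \ref{th:mean} and \ref{th:all}, the Duhamel formula, and the Minkowski inequality.
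\end{proof}

\section{Sharpness of the results}\label{s5}

\subsection{A family of examples}

Let $d\geqslant2$, $\Gamma=(2\pi\mathbb Z)^d$, $n=N+1$, and $b(\D)u=(D_1^pu,\dots,D_d^pu)$. We write $u=(u_0,\uu)\in\C\oplus\C^N$, $y=x_1$, and $\varkappa=2^{2p+1}$. Define $g$ by
\begin{equation}\label{example}
\begin{split}
\langle g\,b(\D)u,b(\D)u\rangle={}&\varkappa|D_1^pu_0|^2+\sum_{l=2}^d|D_l^pu|^2\\
&+\bigl|G(y)^{1/2}\bigl(D_1^p\uu+\mathbf a(y,\tau)D_2^pu_0\bigr)\bigr|^2 .
\end{split}
\end{equation}
Here $G(y)>0$ is a smooth periodic $(N\times N)$-matrix, and $\mathbf a(y,\tau)\in\C^N$ is bounded, periodic, and has zero mean in $y$. Condition \eqref{ell} holds. If $\omega$ is a modulus of $\mathbf a$, then $C\omega$ is a modulus of $g$. In this section constants may depend on the example.

Let $\mathcal B$ be the ball of radius $1/2$ centered at $\bxi^\circ=(0,1,0,\dots,0)$, and let $e_0=(1,\mathbf 0)\in\C^n$. We call $\bphi$ a \emph{test datum} if $\|\bphi\|_{L_2}=1$ and $\widehat\bphi=\varphi(\bxi)e_0$ with $\operatorname{supp}\varphi\subset\mathcal B$. Below $\bxi\in\mathcal B$, $\eps$ is small, and
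$$
T=\eps^{-2p},\quad q=\xi_2^p,\quad Y=T^{1/2}(D_1+\eps\xi_1)^p,\quad\theta=\varkappa\xi_1^{2p}+\sum_{l=2}^d\xi_l^{2p}.
$$

For $\q=b(\bxi)e_0$, the cell problem is solved by $(0,\uu(y))$ with $D_1^p\uu=-q\mathbf a$. Indeed, the expression in the last term of \eqref{example} then vanishes, and the flux is constant. Hence $b(\bxi)^*g^0b(\bxi)e_0=\theta e_0$, whatever $\mathbf a$ is.

The fiber solution with initial value $e_0$ depends only on $y$ and $\tau$. On functions of $y$, the operator $H=\mathcal A-\theta$ is given by
\begin{equation}\label{H}
H\binom{u_0}{\uu}=\binom{\varkappa Y^2u_0+q\,\mathbf a^*G(Y\uu+q\mathbf au_0)}{YG(Y\uu+q\mathbf au_0)}-\varkappa\xi_1^{2p}\binom{u_0}{\uu}.
\end{equation}

\begin{lemma}\label{lem:dual}
Let $\Psi\in L_\infty((0,2\pi);\VV)$ and $\Psi',H\Psi\in L_\infty((0,2\pi);\HH)$. Put $R=i\Psi'-H\Psi$ and $\zeta(\tau)=1-\cos\tau$. Then, for fixed $\eps$ and $\nu\to0$,
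$$
\Bigl|\int_0^{2\pi}\zeta\,(e_0,H\Psi)\,d\tau\Bigr|\leqslant2\operatorname*{ess\,sup}_\tau\bigl(\|\Psi\|+\|R\|\bigr)\int_0^{2\pi}\|J_\nu(\bxi,\eps,\tau)e_0\|\,d\tau+O(\nu).
$$
\end{lemma}

\begin{proof}
Let $u$ be the fiber solution, and put $\widetilde u=e^{i\theta\tau}u$ and $r=\widetilde u-e_0$. Then $\|\widetilde u\|\leqslant1$, $\|r\|\leqslant\|J_\nu e_0\|+O(\nu)$, and $ir'=Hr+He_0-i\nu(H+\theta)\widetilde u$. Since $H$ is symmetric,
$$
i\,(r,\zeta\Psi)'=\zeta\,(e_0,H\Psi)-(r,\zeta R+i\zeta'\Psi)+O(\nu).
$$
It remains to integrate over $(0,2\pi)$.
\end{proof}

For a test datum, \eqref{direct} and the Cauchy inequality give
\begin{equation}\label{lower}
\bigl\|(U_{\eps,\nu}(\tau)-U_\nu^0(\tau))\bphi\bigr\|_{L_2}\geqslant\int_{\mathcal B}|\varphi(\bxi)|^2\,\|J_\nu(\bxi,\eps,\tau)e_0\|\,d\bxi .
\end{equation}

\subsection{Necessity of condition \eqref{squaredini}}

We call a function $\omega>0$ on $(0,\infty)$ \emph{regular} if, for some $0<\alpha_1\leqslant\alpha_2<1$, the function $\omega(s)s^{-\alpha_1}$ is nondecreasing and $\omega(s)s^{-\alpha_2}$ is nonincreasing. For $l\geqslant1$ put
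$$
\lambda_l=4^{pl},\qquad\eta_l=\omega(1/\lambda_l),\qquad\gamma_l=\lambda_l^{1/2}\eta_l .
$$
Comparing with geometric series, and splitting the integral \eqref{dini} at the points $1/\lambda_l$, we obtain
\begin{equation}\label{series}
\sum_l\eta_l<\infty,\quad\sum_l\eta_l\min\{1,\lambda_ls\}\leqslant C\omega(s),\quad\mathcal D(1/\lambda_j)^2\leqslant C\sum_{l\geqslant j}\gamma_l^2 .
\end{equation}

\begin{thm}\label{th:A}
Let $\omega$ be regular. There exist a coefficient \eqref{example} with $n=2$ and modulus $C\omega$, a sequence $\eps_j\to0$, and test data $\bphi_j$ such that
$$
\liminf_{\nu\to0}\int_0^{2\pi}\bigl\|(U_{\eps_j,\nu}(\tau)-U^0_\nu(\tau))\bphi_j\bigr\|_{L_2}\,d\tau\geqslant c\min\{1,\mathcal D(\eps_j^{2p})\}.
$$
\end{thm}

\begin{proof}
We split $\mathbb N$ into consecutive finite blocks $I$. Let $l_I$ be the first element of $I$, and let $S_I^2=\sum_{l\in I}\gamma_l^2$. A block ends as soon as
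$$
S_I^2\geqslant\frac12\min\Bigl\{1,\sum_{l\geqslant l_I}\gamma_l^2\Bigr\}.
$$
Since $\gamma_{l+1}\leqslant2^p\gamma_l$, we have $S_I\leqslant C\max\{1,\gamma_{l_I}\}$. Put $T_I=\lambda_{l_I}$, and $n_l=2^{l-l_I}$ for $l\in I$. Then $\lambda_l=T_In_l^{2p}$. We take $N=1$, $G=1$, and
$$
a=\sum_l\eta_l\psi_l,\qquad\psi_l=e^{i(n_ly-\lambda_l\tau)}.
$$
By \eqref{series}, $a$ is bounded and has the modulus $C\omega$. The numbers $n_l$ within one block are distinct. Therefore
\begin{equation}\label{aHp}
\|a(\cdot,\tau)\|_{H^p}\leqslant C\sum_IT_I^{-1/2}S_I\leqslant C\sum_I\bigl(T_I^{-1/2}+\eta_{l_I}\bigr)\leqslant C .
\end{equation}

Fix a block $I$ and write $S=S_I$. Choose $\eps$ so that $T=T_I$, and first let $\bxi=\bxi^\circ$. Then $q=1$ and $Y\psi_j=\lambda_j^{1/2}\psi_j$ for $j\in I$. For $j\in I$ and any $l\neq j$ put
$$
d_{jl}=\lambda_j-\lambda_l-\varkappa T(n_j-n_l)^{2p},\qquad n_{jl}=\max\{n_j,n_l\}.
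$$
If $n_j=n_l$, then $|d_{jl}|=|\lambda_j-\lambda_l|\geqslant\frac34\lambda_j$. Otherwise $|n_j-n_l|\geqslant n_{jl}/2$, and $-d_{jl}\geqslant\lambda_l+Tn_{jl}^{2p}$. In both cases
\begin{equation}\label{djl}
|d_{jl}|\geqslant\tfrac34Tn_{jl}^{2p},\qquad|d_{jl}|\geqslant|\lambda_j-\lambda_l| .
\end{equation}
Define $\Psi=(\Psi_0,\Psi_1)$ by
$$
\Psi_1=\sum_{j\in I}\gamma_j\psi_j,\qquad\Psi_0=\sum_{j\in I}\sum_{l\neq j}\gamma_j\lambda_j^{1/2}\eta_l\,d_{jl}^{-1}\,\psi_j\overline{\psi_l}.
$$
By \eqref{djl}, the series for $\Psi_0'$ and $D_1^{2p}\Psi_0$ converge absolutely. By construction,
$$
i\Psi_1'=Y^2\Psi_1,\qquad i\Psi_0'-\varkappa Y^2\Psi_0=\bar aY\Psi_1-S^2 .
$$
Hence \eqref{H} gives $R=-\bigl(S^2+|a|^2\Psi_0,\ Y(a\Psi_0)\bigr)$.

The coefficients of $\Psi_0$ are bounded by $CT^{-1/2}\gamma_j\eta_ln_{jl}^{-p}$. For fixed $l$, the frequencies $n_j-n_l$, $j\in I$, are distinct. So $\|\Psi_0\|_{H^p}\leqslant CT^{-1/2}S$. The space $H^p$ on the circle is an algebra, and \eqref{aHp} yields
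\begin{equation}\label{A1}
\|\Psi\|+\|R\|\leqslant CS(1+S).
\end{equation}
Next, $(e_0,H\Psi)=(a,Y\Psi_1)+(|a|^2,\Psi_0)$. The first term equals $S^2$ plus harmonics with time frequencies $\lambda_j-\lambda_l$, $l\ne j$. These are integers different from $0,\pm1$, so the harmonics are orthogonal to $\zeta$. The second term is $O(T^{-1/2}S)$. Since $T^{1/2}S\geqslant T\omega(1/T)\to\infty$, for all but finitely many blocks
\begin{equation}\label{A2}
\Bigl|\int_0^{2\pi}\zeta\,(e_0,H\Psi)\,d\tau\Bigr|\geqslant\pi S^2 .
\end{equation}

For fixed $\eps$ and $\Psi$, the function $H\Psi$ is a polynomial in $\bxi$ with coefficients in $L_\infty((0,2\pi);\HH)$. So \eqref{A1} and \eqref{A2} remain true, up to a factor $2$, in a small ball around $\bxi^\circ$. We take a test datum with $\varphi$ supported in this ball. Lemma \ref{lem:dual} and \eqref{lower} give the lower bound $cS/(1+S)$. By \eqref{series} and the choice of the blocks, it is at least $c\min\{1,\mathcal D(\eps^{2p})\}$.
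\end{proof}

Test data are bounded in every Sobolev space. So Theorems \ref{th:all} and \ref{th:A} give a criterion.

\begin{corollary}
Let $d\geqslant2$, $p\geqslant1$, $s>0$, and let $\omega$ be regular. The relation
$$
\lim_{\eps\to0}\ \sup_{0<\nu\leqslant1}\ \sup_{0<\tau\leqslant2\pi}\bigl\|U_{\eps,\nu}(\tau)-U^0_\nu(\tau)\bigr\|_{H^s(\R^d)\to L_2(\R^d)}=0
$$
holds for all operators of Section {\rm\ref{s2}} whose coefficient has a modulus proportional to $\omega$ if and only if $\omega$ satisfies \eqref{squaredini}.
\end{corollary}

\subsection{Failure of homogenization for fixed initial data}

In Theorem \ref{th:A} the resonance is verified on a set of frequencies $\bxi$ that depends on $\eps$. To obtain it on the whole ball $\mathcal B$, we construct an excited band that is flat to order $2p$.

Let $n_1,\dots,n_N$ be nonzero integers. Put
$$
\mathcal P(y)=\operatorname{diag}(e^{in_sy}),\qquad\mathcal N(k)=\operatorname{diag}\bigl((n_s+k)^p\bigr).
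$$
In \eqref{example} we take $G=\mathcal PG_0\mathcal P^*$ and $\mathbf a=f(\tau)\mathcal PG_0^{-1}\vv$. Here $G_0>0$ is a constant real matrix, $\vv\in\R^N$, and $f$ is a bounded scalar function. The functions $(\varphi_0,\mathcal P\boldsymbol\varphi)$ with constant $\varphi_0$ and $\boldsymbol\varphi$ form an invariant subspace of \eqref{H}. On it
\begin{equation}\label{Hmatrix}
H=\begin{pmatrix}q^2|f|^2\langle G_0^{-1}\vv,\vv\rangle&qT^{1/2}\bar f\,(\mathcal N\vv)^*\\[2pt]
qT^{1/2}f\,\mathcal N\vv&T\mathcal NG_0\mathcal N-\varkappa\xi_1^{2p}\end{pmatrix},\qquad\mathcal N=\mathcal N(\eps\xi_1).
\end{equation}
So the fiber problem is a system of ordinary differential equations. For a test datum, problem \eqref{problem} therefore has a finite energy solution. By Proposition \ref{prop:lim} it equals $U_\eps(\tau)\bphi$. Relations \eqref{direct}, \eqref{lower} and Lemma \ref{lem:dual} now hold with $\nu=0$.

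\begin{lemma}\label{lem:flat}
There exist $N$, $n_s$, $G_0$, $\vv$, a number $E>0$, and a smooth $\R^N$-valued function $\boldsymbol\psi(k)$ defined near $k=0$, such that
$$
\bigl(\mathcal N(k)G_0\mathcal N(k)-E\bigr)\boldsymbol\psi(k)=O(k^{2p}),\qquad\beta(k):=\langle\boldsymbol\psi(k),\mathcal N(k)\vv\rangle=-1+O(k^{2p}).
$$
\end{lemma}

\begin{proof}
Let $\varrho(x)=x^{2p}/(x^{2p}-1)$. We claim that the convex cone generated by the vectors
$$
\bigl(\varrho^{(r)}(x)\bigr)_{r=0}^{2p-1},\qquad x\in\mathbb Q\setminus\{0,\pm1\},
$$
is the whole of $\R^{2p}$. Otherwise it lies in a closed half-space. Then some nontrivial combination $\sum_rc_r\varrho^{(r)}(x)$ is nonnegative for all real $x\neq\pm1$. But $\varrho$ has simple poles at $\pm1$ with residues $\pm1/(2p)$. So this combination tends to infinities of opposite signs as $x\to1+0$ and $x\to-1+0$. This is a contradiction.

In particular, the cone contains $(-1,0,\dots,0)$. Hence there are rational points $n_s/Q\notin\{0,\pm1\}$ with a common denominator $Q$, and real numbers $v_s$, such that
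$$
\Theta(k):=1+\sum_{s=1}^Nv_s^2\,\varrho\bigl((n_s+k)/Q\bigr)=O(k^{2p}).
$$
Put $E=Q^{2p}$, $G_0=\mathbf 1+\vv\vv^*$, and $\boldsymbol\psi=(\mathcal N^2-E)^{-1}\mathcal N\vv$. Then $\beta=\Theta-1$ and $(\mathcal NG_0\mathcal N-E)\boldsymbol\psi=\Theta\,\mathcal N\vv$.
\end{proof}

\begin{thm}\label{th:B}
Let $0<\alpha<1$. There exist a coefficient \eqref{example} with modulus $Cs^\alpha$, which is a trigonometric polynomial in $\x$, and a sequence $\eps_j\to0$ such that for every test datum
$$
\int_0^{2\pi}\bigl\|(U_{\eps_j}(\tau)-U^0(\tau))\bphi\bigr\|_{L_2}\,d\tau\geqslant c\min\bigl\{1,\eps_j^{p(2\alpha-1)}\bigr\}.
$$
\end{thm}

\begin{proof}
We use the data of Lemma \ref{lem:flat} and the Weierstrass function $f(\tau)=\sum_l\eta_le^{-i\lambda_l\tau}$, where $\eta_l=\lambda_l^{-\alpha}$. Choose $\eps=\eps_j$ so that $TE=\lambda_j$. Put $\gamma=T^{1/2}\eta_j=E^{-\alpha}\eps^{p(2\alpha-1)}$. Let $\boldsymbol\psi$ and $\beta$ be taken at $k=\eps\xi_1$. In the invariant subspace we define
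$$
\Psi=\bigl(\Psi_0,\ e^{-i\lambda_j\tau}\boldsymbol\psi\bigr),\qquad
\Psi_0=qT^{1/2}\beta\sum_{l\neq j}\frac{\eta_l}{\lambda_j-\lambda_l}\,e^{-i(\lambda_j-\lambda_l)\tau}.
$$
Then $\Psi_0=O(T^{-1/2})$ and $i\Psi_0'=qT^{1/2}\beta\bigl(\bar fe^{-i\lambda_j\tau}-\eta_j\bigr)$.

By \eqref{Hmatrix}, the first component of $R$ is $-q\beta\gamma+O(T^{-1/2})$. The second component is $O(1)$, by Lemma \ref{lem:flat} and the identity $Tk^{2p}=\xi_1^{2p}$. Finally,
$$
\int_0^{2\pi}\zeta\,(e_0,H\Psi)\,d\tau=2\pi q\beta\gamma+O(T^{-1/2}),
$$
and $T^{-1/2}=o(\gamma)$ because $\alpha<1$. These estimates are uniform in $\bxi\in\mathcal B$. For large $j$, Lemma \ref{lem:dual} and \eqref{lower} give the lower bound $c\gamma/(1+\gamma)$.
\end{proof}

Let $\alpha=1/2$. The integrand in Theorem \ref{th:B} is bounded by $2$. By Fatou's lemma, $U_{\eps_j}(\tau)\bphi$ does not converge to $U^0(\tau)\bphi$ for $\tau$ in a set of positive measure. So the exceptional set in Corollary \ref{cor:density} is necessary.

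\subsection{Sharpness of the estimate in the mean}

The term $\delta^{2p\alpha}$ in Corollary \ref{cor:holder} determines the order of the error when $\alpha\leqslant1/(2p)$.

\begin{thm}\label{th:C}
Let $0<\alpha\leqslant1/(2p)$, and let $\bphi$ be a test datum with $n=2$. There exists a coefficient \eqref{example} with modulus $Cs^\alpha$ such that
$$
\limsup_{\delta\to0}\ \delta^{-4p\alpha}\,\frac1\delta\int_\delta^{2\delta}\bigl\|(U_\eps(1)-U^0(1))\bphi\bigr\|_{L_2}^2\,d\eps>0 .
$$
\end{thm}

\begin{proof}
In \eqref{Hmatrix} we take $N=1$, $n_1=1$, $G_0=1$, $\vv=1$, and
$$
f(\tau)=\sum_{j\geqslant1}\sum_{l\geqslant0}2^{-j\alpha}\sigma_{jl}\,\chi(2^j\tau-l),\qquad\chi(s)=\max\{0,1-|2s-1|\}.
$$
Here the $\sigma_{jl}=\pm1$ are independent symmetric random signs. For every choice of signs, $|f|\leqslant C$ and $f$ has the modulus $Cs^\alpha$.

Fix a large $j$. Put $h=2^{-j}$, $\eta=h^\alpha$, and $\delta_j=(2h)^{1/(2p)}$. Let $\eps\in[\delta_j,2\delta_j]$ and $\bxi\in\mathcal B$. We have
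$$
H=\begin{pmatrix}0&0\\0&E_1\end{pmatrix}+V,\qquad V=\begin{pmatrix}q^2f^2&qY_1f\\qY_1f&0\end{pmatrix},
$$
where $Y_1=T^{1/2}(1+\eps\xi_1)^p$ and $E_1=Y_1^2-\varkappa\xi_1^{2p}$. For large $j$ we have $c\leqslant h^{1/2}Y_1\leqslant C$ and $0<E_1h\leqslant1$.

Fix all the signs at the scales other than $j$. Let $W_l^\pm$ be the unitary propagator over $[lh,(l+1)h]$ for $\sigma_{jl}=\pm1$. On this interval $\int|V|\,d\tau\leqslant Ch^{1/2}$, and the two matrices $V$ differ by
$$
2qY_1\eta\,\chi(2^j\tau-l)\begin{pmatrix}0&1\\1&0\end{pmatrix}+O(\eta).
$$
In the Duhamel formula for $W_l^+-W_l^-$ we replace both propagators by the diagonal one corresponding to $V=0$. Up to $O(\eta h)$, we obtain an antidiagonal matrix whose two entries have modulus
$$
2qY_1\eta h\,\Bigl|\int_0^1\chi(s)e^{iE_1hs}\,ds\Bigr|\geqslant c\,\eta h^{1/2}.
$$
Hence $|(W_l^+-W_l^-)\mathbf z|\geqslant c\,\eta h^{1/2}|\mathbf z|$ for all $\mathbf z\in\C^2$. By the parallelogram identity,
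$$
\bigl\|\tfrac12(W_l^++W_l^-)\bigr\|\leqslant1-c\,\eta^2h .
$$

Let $W$ be the propagator over $[0,1]$. Its average over the signs $\sigma_{jl}$ is a product of $1/h$ such matrices. So this average has norm at most $1-c\eta^2$. Averaging over the other signs as well, we obtain
$$
\mathbb E\,\|J_0(\bxi,\eps,1)e_0\|^2=2-2\Re\langle\mathbb EWe_0,e_0\rangle\geqslant c\,\eta^2\geqslant c\,\delta_j^{4p\alpha}.
$$

Let $Z_j$ be the expression under the upper limit in the theorem, taken at $\delta=\delta_j$. By \eqref{direct}, $\mathbb EZ_j\geqslant c$ for large $j$. By Corollary \ref{cor:holder}, $Z_j\leqslant C$ for all choices of signs. Fatou's lemma gives $\mathbb E\limsup_jZ_j\geqslant c$. Hence some choice of signs has the required property.
\end{proof}

\end{document}
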